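\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\title{\bf Conformal covariance and backreaction: Counterexamples to the
self-consistent achronal averaged null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Graham and Olum conjectured that the averaged null energy condition holds on
every complete achronal null geodesic of a solution of the semiclassical
Einstein equation, provided the curvature is well below the Planck scale.
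In this paper we show that the conjecture, so formulated, is false.
The matter consists of $N$ free massless scalar fields in a Hadamard state,
with any curvature coupling, the minimal one included, and the equation is
solved exactly. A first counterexample is obtained by transplanting an explicit
state along a conformal transformation. It is a globally hyperbolic part of a
plane wave, and it exists for every $N\ge1$ and every choice of the
renormalization constants. A second one exploits the logarithmic breaking of
conformal covariance in the stress tensor. It is geodesically complete,
globally hyperbolic and arbitrarily close to Minkowski spacetime, and it exists
as soon as $N$ exceeds an explicit threshold fixed by the renormalization
prescription. In both cases all polynomial curvature invariants and the
expectation values of all Wick powers vanish. Finally, we discuss the
transverse size of the violations and the weaker forms of the conjecture that
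they leave open.}

\section{Introduction}

Quantum fields obey no pointwise energy condition. Many global theorems of
general relativity, however, need only the averaged null energy condition
(ANEC), namely the positivity of the integral of the null energy along complete
null geodesics. Graham and Olum \cite{GO} observed that, for versions of
topological censorship, chronology protection and positivity of mass, it is
enough to have this condition on \emph{achronal} geodesics. They conjectured
that it holds there whenever the metric and the state solve the semiclassical
Einstein equation, as long as neither the curvature nor the values of the
fields reach the Planck scale. This statement is known as the self-consistent
achronal ANEC. We refer to \cite{KS} for a review, and to \cite{Weinbaum,ZZ}
for recent works in which it serves as a working hypothesis.

The conjecture is supported by several results. The ANEC for the free scalar
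field in Minkowski spacetime, and on achronal geodesics in two dimensions, goes
back to Klinkhammer \cite{Klinkhammer} and to Wald and Yurtsever \cite{WY}.
For minimal coupling it was extended to geodesics surrounded by a flat tube
\cite{FOP} and, to first order in the curvature, to backgrounds obeying the
null convergence condition \cite{KO}. Flanagan and Wald \cite{FW} treated the
backreaction perturbatively. They found violations on single geodesics, not
known to be achronal, and positivity after a transverse smearing. Wall
\cite{Wall} derived the achronal condition, again perturbatively, from the
generalized second law.

The known violations, on the other hand, miss one of the hypotheses. Those of
Visser \cite{Visser}, of Urban and Olum \cite{UO} and of Ishibashi, Maeda and
Mefford \cite{IMM} concern test fields on a prescribed metric. The classical
ones of Barcel\'o and Visser \cite{BV} need Planckian values of the field. In
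cosmological bounces driven by vacuum polarization \cite{Anderson}, the
curvature is so large that its square competes with the Einstein tensor.

Here we construct exact counterexamples. Our starting point is Pinamonti's
conformally covariant description of the scalar field \cite{Pinamonti}. It is
shown there that Hadamard states can be transplanted along conformal
embeddings, and that the two Hadamard parametrices then differ by a smooth
function whose diagonal value depends only on the scalar curvatures. It is also
pointed out that the length $\mu$ in the parametrix drops out of the Wick
powers, but not of the Wick monomials with derivatives. We use these facts on
plane-fronted waves. There the scalar curvature vanishes, so that every
massless scalar field obeys the conformally invariant equation. If we arrange
that the Wick square has zero expectation value, the stress tensor does not
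depend on the coupling either, and the semiclassical equation reduces to a
single scalar condition.

Transplantation gives a conformally flat counterexample for any number of
fields and any renormalization prescription (Theorem \ref{thm:flat}). That
spacetime is globally hyperbolic but extendible. The dependence on $\mu$ gives
geodesically complete counterexamples (Theorem \ref{thm:complete}), for every
prescription if the number of fields is large enough, and for a single field if
$\mu$ is small enough. With all constants of the theory held fixed, their
curvature and any finite number of its derivatives can be made uniformly as
small as we please. We stress from the outset that, in both cases, the
transverse size of the violation is tied to the Planck length of the theory
with $N$ fields. The transversally smeared condition of \cite{FW} is therefore
not refuted.

In the rest of this section we formulate the problem. The second section
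introduces the two families of metrics and the transformation law of the
parametrix. The conformally flat solution is constructed in the third section
and the complete ones in the fourth. The fifth section comments on the scope of
the results. An estimate and two short distance expansions are proved in the
appendix.

\subsection{The renormalized stress tensor}

We use the signature $(-+++)$ and set $\hbar=c=1$, so that Newton's constant
$G$ is the squared Planck length. On a four dimensional globally hyperbolic
spacetime $(M,g)$ consider the equation
$$
P\varphi=0,\qquad P=-\Box+\xi R,\qquad \xi\in\bR ,
$$
and let $E=E_{\rm adv}-E_{\rm ret}$ be its causal propagator. A {\bf Hadamard
two-point function} is a distributional bisolution $\omega_2$ which obeys
$\omega_2(\bar f,f)\ge0$, $\omega_2(f,f')-\omega_2(f',f)=iE(f,f')$ and the
microlocal spectrum condition. It determines a quasifree state $\omega$. By
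Radzikowski's theorem \cite{Radzikowski}, near the diagonal we have
\begin{equation}\label{param}
\omega_2=H+W,\qquad
H=\frac1{8\pi^2}\Big(\frac{U}{\sigma_\epsilon}
+V\log\frac{\sigma_\epsilon}{\mu^2}\Big),\qquad V=\sum_{j=0}^JV_j\sigma^j .
\end{equation}
Here $\sigma$ is half of the signed squared geodesic distance,
$\sigma_\epsilon$ is its usual regularization, $U^2$ is the van Vleck--Morette
determinant and the $V_j$ are the Hadamard coefficients. We fix $J$ so large
that $W$ is of class $C^2$.

Let square brackets denote coinciding point limits, and let primed indices
refer to the second argument. The locally covariant Wick square and stress
tensor are \cite{Moretti,HW}
\begin{align}
\omega(\varphi^2)&=[W]+c_0R,\notag\\
\omega(T_{ab})&=[\nabla_{(a}\nabla_{b')}W]
-\tfrac12g_{ab}\,g^{cd}[\nabla_c\nabla_{d'}W]
+\xi\,(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)[W]\notag\\
&\qquad+c_*[V_1]\,g_{ab}+c_1I_{ab}+c_2B_{ab}.\label{stress}
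\end{align}
The number $c_*$ is fixed by conservation, $I_{ab}$ is the Euler--Lagrange
tensor of $R^2$ and $B_{ab}$ is the Bach tensor. We call a choice of
$(\mu,c_0,c_1,c_2)$ a {\bf prescription}. Terms quadratic in the curvature in
the gravitational action are accounted for by $c_1$ and $c_2$.

\subsection{Self-consistent solutions and the conjecture}

We consider $N\ge1$ independent copies of the field, all in the same state, with
no other matter and no cosmological constant.

\begin{definition}
A {\bf self-consistent solution} is a globally hyperbolic spacetime $(M,g)$
with a quasifree Hadamard state $\omega$ such that
\begin{equation}\label{SEE}
G_{ab}=8\pi NG\,\omega(T_{ab})
\end{equation}
everywhere on $M$. It {\bf violates the achronal ANEC} if there is an affinely
parametrized null geodesic $\gamma:\bR\to M$, no two points of which are joined
by a timelike curve, such that
$\int_\bR\omega(T_{ab})\dot\gamma^a\dot\gamma^b$ converges absolutely and is
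negative.
\end{definition}

The conjecture \cite[Condition 1]{GO} asserts that no solution with
sub-Planckian curvature and field values violates the achronal ANEC.

\section{The model: Massless scalar fields on plane-fronted waves}

On $\bR^4$ we use coordinates $x=(u,v,y)$ with $y=(y_1,y_2)$, and we write
$$
\eta=-2\,du\,dv+dy^2,\qquad l_a=\nabla_au,\qquad
\Delta=\partial_{y_1}^2+\partial_{y_2}^2 .
$$
The vector $\partial_v$ is future directed. For two points $x,x'$ we put
$$
\tau=u-u',\qquad \sigma_0=-\tau\,(v-v')+\tfrac12|y-y'|^2 .
$$
The two-point function $\omega_2^0$ of the Minkowski vacuum equals
$1/(8\pi^2\sigma_0)$ off the light cone.

\subsection{Reduction of the stress tensor}

The metrics we need, and their Einstein tensors, are
\begin{align}
g&=r(u)^{-2}\,\eta, & G_{ab}&=2\,\frac{\ddot r}{r}\,l_al_b,\label{famI}\\
g&=\eta+F(u,y)\,du^2, & G_{ab}&=-\tfrac12(\Delta F)\,l_al_b,\label{famII}
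\end{align}
where $r>0$ and $\ddot r=d^2r/du^2$. Both are pp-waves, so all their scalar
polynomial curvature invariants vanish. In particular $R=0$, and $P=-\Box$ for
every $\xi$. The Bach tensor is zero for \eqref{famI}, and it is a universal
multiple of $(\Delta^2F)\,l_al_b$ for \eqref{famII}.

\begin{lemma}\label{lem:null}
Let $g$ be of the form \eqref{famI} or \eqref{famII}, and let $\omega$ be a
quasifree Hadamard state with $[W]=0$ and
$[\nabla_a\nabla_{b'}W]=\rho\,l_al_b$. Then, for every $\xi$ and every
prescription,
$$
\omega(\varphi^2)=0,\qquad \omega(T_{ab})=\rho\,l_al_b+c_2B_{ab}.
$$
\end{lemma}

\begin{proof}
The second term of \eqref{stress} vanishes because $l$ is null, and the third
because $[W]=0$. The function $[V_1]$ is a linear combination of $\Box R$ and
of quadratic curvature invariants, hence it is zero. Every term of $I_{ab}$
contains $R$.
\end{proof}

Since the state is quasifree, $[W]=0$ also gives
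$\omega(:\!\varphi^n\!:_H)=0$ for all $n\ge1$. For $R=0$ these are the
conformally covariant Wick powers of \cite{Pinamonti}.

\subsection{Conformal transformation of the parametrix}

We recall from \cite[Lemmas 2.1--2.4]{Pinamonti} the following fact. If
$\xi=1/6$ and $\omega_2$ is a Hadamard two-point function on $(M,g)$, then
$\Omega(x)^{-1}\omega_2(x,x')\Omega(x')^{-1}$ is one on $(M,\Omega^2g)$.
Moreover, by \cite[Lemma 2.5]{Pinamonti}, the transformed parametrix differs
from that of $\Omega^2g$ by a function which vanishes on the diagonal when both
scalar curvatures do. To control the stress tensor we also need the derivatives
of that function. For the metrics \eqref{famI} it vanishes identically, which
is a form of Gibbons' observation that plane waves do not polarize the vacuum
\cite{Gibbons}.

\begin{lemma}\label{lem:transplant}
Let $\cO$ be a causally convex open subset of Minkowski spacetime, and let
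$\omega_2^0+W_0$, with $W_0$ smooth, be a Hadamard two-point function on
$(\cO,\eta)$. Let $g=r(u)^{-2}\eta$ on $\cO$. Then
$$
\omega_2(x,x')=r(u)\,r(u')\,(\omega_2^0+W_0)(x,x')
$$
is a Hadamard two-point function on $(\cO,g)$ for every $\xi$, and its
remainder in \eqref{param} is $W=r(u)r(u')W_0$.
\end{lemma}

\begin{proof}
The first claim is the result just recalled, because $P$ does not depend on
$\xi$. For the second, define $s$ by $ds=r^{-2}du$, so that
$g=-2\,ds\,dv+r^{-2}dy^2$. Along a geodesic $\dot s$ and $r^{-2}\dot y$ are
constant. If $u\ne u'$, it follows that $y$ is an affine function of $u$ on the
geodesic from $x'$ to $x$, and
$$
\sigma=-(s-s')(v-v')+\tfrac12\,\theta\,|y-y'|^2=\theta\,\sigma_0,\qquad
\theta=\frac{s-s'}{u-u'} .
$$
The function $\theta$ is smooth and positive, and the formula extends to $u=u'$
by continuity. In the matrix $\partial_a\partial_{b'}\sigma$, the row of $v$
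and the column of $v'$ each have a single nonzero entry, equal to $1$. Since
$\sqrt{|\det g|}=r^{-2}$ in these coordinates,
$$
U^2=r(u)^2r(u')^2\det(-\partial_y\partial_{y'}\sigma)
=r(u)^2r(u')^2\,\theta^2 .
$$
Thus $U$ depends only on $u$ and $u'$, so $\Box U=0$, and the transport
equations \eqref{transport} give $V=0$. Off the light cone we conclude that
$H=r(u)r(u')/(8\pi^2\sigma_0)$ and $W=r(u)r(u')W_0$. Both sides of the last
identity are continuous, so it holds on the light cone too.
\end{proof}

\section{A conformally flat solution}

Urban and Olum \cite{UO} used a conformal factor to give more weight to the
negative part of the null energy of a test field. We shall instead find a state
whose stress tensor is exactly a negative multiple of $l_al_b$ around a null
segment. The conformal factor is then dictated by \eqref{SEE}, and it turns the
segment into a complete geodesic.

\subsection{A state with constant negative null energy}

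Given $a,d>0$, put $\delta=d^2/(4a)$ and
\begin{equation}\label{region}
\cO=\big\{\,|u|<a,\quad y_1^2<2(2a+u)(\delta+v),\quad
y_1^2<2(2a-u)(\delta-v)\,\big\}.
\end{equation}
This is the intersection of the slab $|u|<a$ with the chronological future of
the line $\{u=-2a,\ v=-\delta,\ y_1=0\}$ and the chronological past of the line
$\{u=2a,\ v=\delta,\ y_1=0\}$. Hence $\cO$ is convex and causally convex, and
in particular globally hyperbolic. On $\cO$ we have $|v|<\delta$. Multiplying
the last two inequalities in \eqref{region} we get $y_1^4<16a^2\delta^2$, that
is, $|y_1|<d$.

\begin{proposition}\label{prop:images}
On $(\cO,\eta)$ there is a Hadamard two-point function $\omega_2^0+W_0$, with
$W_0$ smooth, such that
$$
[W_0]=0,\qquad[\partial_aW_0]=[\partial_{a'}W_0]=0,\qquad
[\partial_a\partial_{b'}W_0]=-\frac{l_al_b}{(256\pi ad)^2}.
$$
\end{proposition}

\begin{proof}
We use a finite version of the method of images. For $j=-1,0,1$ let
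$$
L_j=4d\,\partial_{y_1}+j\delta\,\partial_v,\qquad
\kappa_{\pm1}=\tfrac14,\qquad\kappa_0=-\tfrac12 .
$$
Write $z^2=\eta(z,z)$. For $x,x'\in\cO$ the bounds on $u$, $v$ and $y_1$ give
$$
(x-x'\pm L_j)^2\ge-2\,(2a)(3\delta)+(2d)^2=d^2>0 .
$$
Therefore
$$
W_0(x,x')=\frac1{8\pi^2}\sum_j\kappa_j
\Big(\frac1{(x-x'+L_j)^2}+\frac1{(x-x'-L_j)^2}\Big)
$$
is a smooth, real and symmetric bisolution on $\cO\times\cO$. Adding it to
$\omega_2^0$ changes neither the commutator nor the wave front set. To check
positivity, take $f\in C_0^\infty(\cO)$ and put
$f_j=2^{-1/2}\big(f+\operatorname{sgn}(\kappa_j)f(\cdot-L_j)\big)$. By
translation invariance of the vacuum, and since $\sum_j|\kappa_j|=1$,
$$
(\omega_2^0+W_0)(\bar f,f)=\sum_j|\kappa_j|\,\omega_2^0(\bar f_j,f_j)\ge0 .
$$

Now $L_j^2=(4d)^2$ for all $j$ and $\sum_j\kappa_j=0$, so $[W_0]=0$. The first
derivatives vanish on the diagonal because $W_0$ is an even function of $x-x'$.
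Finally we use
$$
\partial_a\partial_b\frac1{z^2}=\frac{8z_az_b-2z^2\eta_{ab}}{(z^2)^3},\qquad
\sum_j\kappa_j(L_j)_a(L_j)_b=\tfrac12\delta^2\,l_al_b ,
$$
and obtain
$[\partial_a\partial_{b'}W_0]=-\delta^2\pi^{-2}(4d)^{-6}\,l_al_b$, which is the
stated value.
\end{proof}

The null energy on a segment of fixed length thus tends to $-\infty$ as
$d\to0$. This agrees with the absence of quantum inequalities along null
geodesics found by Fewster and Roman \cite{FR}.

\subsection{Transplantation and backreaction}

Put $\varpi=\int_0^1(1-t^4)^{-1/2}dt$ and let $r$ solve
\begin{equation}\label{ode}
\ddot r=-2\,(\varpi/a)^2\,r^3,\qquad r(0)=1,\qquad\dot r(0)=0 .
\end{equation}
Then $\dot r^2=(\varpi/a)^2(1-r^4)$. Hence $0<r\le1$ on $(-a,a)$, and $r$ has
simple zeros at $\pm a$.

\begin{theorem}\label{thm:flat}
Let $N\ge1$, $\xi\in\bR$ and the prescription be arbitrary. For $a>0$ let $r$
solve \eqref{ode}, and let $\cO$ be the region \eqref{region} with
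$$
d^2=\frac{NG}{2^{15}\pi\varpi^2}.
$$
Then $(\cO,r^{-2}\eta)$ carries a quasifree Hadamard state, with
$\omega(\varphi^2)=0$, which makes it a self-consistent solution violating the
achronal ANEC.
\end{theorem}

\begin{proof}
Global hyperbolicity is conformally invariant. We transplant the two-point
function of Proposition \ref{prop:images} by Lemma \ref{lem:transplant}. Since
$W_0$ and its first derivatives vanish on the diagonal, $[W]=0$ and
$[\nabla_a\nabla_{b'}W]=r^2[\partial_a\partial_{b'}W_0]$. Lemma \ref{lem:null},
together with \eqref{famI} and \eqref{ode}, gives $\omega(\varphi^2)=0$ and
$$
\omega(T_{ab})=-\frac{r^2}{2^{16}\pi^2a^2d^2}\,l_al_b,\qquad
G_{ab}=-\frac{4\varpi^2r^2}{a^2}\,l_al_b .
$$
Thus \eqref{SEE} holds precisely for the stated value of $d$.

The segment $\gamma=\{|u|<a,\ v=0,\ y=0\}$ lies in $\cO$. It is an achronal
null geodesic of $\eta$, hence of $g$. Its affine parameter for $g$ is
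$s=\int r^{-2}du$, which ranges over all of $\bR$ because the zeros of $r$ are
simple. With $\dot\gamma=r^2\partial_u$ we find
$$
\int_\bR\omega(T_{ab})\dot\gamma^a\dot\gamma^b\,ds
=-\frac{\varpi^2}{2\pi NGa^2}\int_{-a}^ar^4\,du<0 .\qedhere
$$
\end{proof}

The same argument applies to every null segment of $\eta$ which crosses the
slab inside $\cO$, so the violation occurs on an open set of null geodesics.
The Weyl tensor vanishes and $R_{ab}=-4\varpi^2a^{-2}r^6\,\nabla_as\nabla_bs$.
In the parallel frame along $\gamma$ given by $\partial_s$, $\partial_v$ and
$r\partial_{y_i}$ the curvature is therefore $O(a^{-2})$. As for any plane
wave, it has no invariant magnitude: a change of $a$ amounts to a boost.

\section{Geodesically complete solutions}

The preceding solution is extendible, and one might hope to save the conjecture
by requiring completeness. To show that this is not enough we pass to the
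metrics \eqref{famII} on the whole of $\bR^4$. Throughout this section and the
appendix,
\begin{equation}\label{profile}
F(u,y)=b(u)\int e^{ik\cdot y}\,d\nu(k),\qquad
b\in C_0^\infty(\bR),\quad-1\le b\le0,
\end{equation}
where $\nu$ is an even probability measure on $\bR^2$ with compact support.
Then $F$ is real, $|F|\le1$, and all derivatives of $F$ are bounded.

\subsection{Causal structure}

\begin{lemma}\label{lem:geometry}
The spacetime $(\bR^4,\eta+F\,du^2)$ is globally hyperbolic and geodesically
complete. The curve
$\gamma(u)=\big(u,\frac12\int_{-\infty}^ub,\,0\big)$, $u\in\bR$, is an achronal
null geodesic with affine parameter $u$.
\end{lemma}

\begin{proof}
Since $F\ge-1$, every causal vector of $g$ is causal for the Minkowski metric
$\eta-du^2=-(du+dv)^2+dv^2+dy^2$. The level sets of $u+v$ are therefore Cauchy
surfaces for $g$.

Along a geodesic $\dot u$ is constant. If $\dot u=0$, the geodesic is an
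affinely parametrized straight line. Otherwise we may use $u$ as affine
parameter. Then $\ddot y=\frac12\nabla_yF$ is bounded and $\dot v$ is
determined by the constancy of the norm of the velocity, so the geodesic is
complete.

Finally, $F(u,y)\ge b(u)=F(u,0)$. On a future directed timelike curve we have
$\dot u>0$ and $2\dot v>F\dot u\ge b\dot u$. Hence $v-\frac12\int_{-\infty}^ub$
increases strictly on such curves. It is constant on the null curve $\gamma$,
which is thus achronal. An achronal null curve is a geodesic.
\end{proof}

\subsection{The vacuum state}

The flat region in front of the wave contains no Cauchy surface, so the
Hadamard property of the incoming vacuum needs a proof. The volume form is
$du\,dv\,d^2y$ and
$$
P=2\partial_u\partial_v+F\partial_v^2-\Delta .
$$
For $p\ne0$ put $f_p(u,y)=\int e^{ipv}f(u,v,y)\,dv$. Then
\begin{equation}\label{schr}
(Pf)_p=-2p\,\big(i\partial_u-h_p(u)\big)f_p,\qquad
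h_p(u)=-\frac{\Delta}{2p}-\frac p2F(u,\cdot).
\end{equation}
Let $S_p(u,u')$ be the unitary propagator of $h_p$ on $L^2(\bR^2)$, whose norm
we denote by $\|\cdot\|$. We define
\begin{equation}\label{vacuum}
\Phi f(p)=\int S_p(0,u)f_p(u)\,du,\qquad
\omega_2(f,f')=\int_0^\infty\frac{dp}{4\pi p}\,
\big\langle\Phi\bar f(p),\Phi f'(p)\big\rangle .
\end{equation}
The kernel of $\omega_2$ is
$\int_0^\infty\frac{dp}{4\pi p}\,e^{-ip(v-v')}S_p(u,u')(y,y')$. For $F=0$ this
is $\omega_2^0$ written in null coordinates.

\begin{proposition}\label{prop:hadamard}
Formula \eqref{vacuum} defines a Hadamard two-point function.
\end{proposition}

\begin{proof}
Unitarity, and Lemma \ref{lem:parts} with $\alpha=n=1$ and
$\psi=e^{-iu}f_p$, give
\begin{equation}\label{bounds}
\|\Phi f(p)\|\le\int\|f_p(u)\|\,du,\qquad
\|\Phi f(p)\|\le Cp^{1/2}\sum_{j\le1}\|\partial_u^jf_p\|_{L^1(\bR^3)}
\quad(0<p\le1).
\end{equation}
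So $\Phi$ is a distribution with values in the Hilbert space
$L^2\big(\bR_+,\frac{dp}{4\pi p};L^2(\bR^2)\big)$, and $\omega_2$ is a
distribution of positive type. By \eqref{schr} the integrand of $\Phi Pf(p)$ is
a total derivative in $u$. Hence $\Phi Pf=0$ and $\omega_2$ is a bisolution.

\smallskip
\emph{The commutator.} For a real test function $f$ put
$$
\phi^\pm(u,v)=i\int_\bR\frac{dp}{4\pi p}\,e^{-ipv}
\int_{\mp\infty}^uS_p(u,u')f_p(u')\,du' .
$$
The inner integral decays rapidly for large $|p|$. It is $O(|p|^{1/2})$ for
small $|p|$, by the last assertion of Lemma \ref{lem:parts} and because
$S_{-p}=\overline{S_p}$. Both bounds are uniform in $u$. Thus $P\phi^\pm=f$,
the derivative $\partial_v\phi^\pm$ is bounded in $L^2(dv\,d^2y)$ uniformly in
$u$, and $\phi^\pm(u,v)\to0$ in $L^2(\bR^2)$ as $|v|\to\infty$ by the
Riemann--Lebesgue lemma.

We compare $\phi^+$ with $\phi=E_{\rm ret}f$, which satisfies
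$$
f\,\partial_v\phi=\partial_u(\partial_v\phi)^2
+\tfrac12\partial_v\big(F(\partial_v\phi)^2+|\nabla_y\phi|^2\big)
-\nabla_y\cdot(\partial_v\phi\,\nabla_y\phi).
$$
Integrate this over $\{u\le u_1,\ u+v\le T\}$, which meets the support of
$\phi$ in a compact set. The flux through $u+v=T$ is nonnegative, because
$F\ge-1$. Letting $T\to\infty$ we get
$\int_{u=u_1}(\partial_v\phi)^2\le\int|f\partial_v\phi|$ for all $u_1$.
Consequently $\partial_v(\phi-\phi^+)$ is a solution of the homogeneous
equation, bounded in $L^2(dv\,d^2y)$, which vanishes for very negative $u$. Its
Fourier transform in $v$, restricted to any compact set of values $p\ne0$, is
an $L^2$ solution of a Schr\"odinger equation with bounded potential and zero
initial value. It therefore vanishes. So $\phi-\phi^+$ does not depend on $v$,
and letting $v\to-\infty$ shows that it is zero. In the same way
$\phi^-=E_{\rm adv}f$.

The transpose of $S_p(u',u)$ is $S_{-p}(u,u')$. Hence the kernel of
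$\omega_2(f',f)-\omega_2(f,f')$ is that of $\omega_2$ with the integral in $p$
extended to $\bR$. This gives
$$
\omega_2(f',f)-\omega_2(f,f')=-i\int f'\,(\phi^+-\phi^-)=iE(f',f).
$$

\smallskip
\emph{The wave front set.} For $\zeta=(\alpha,\beta,q)$ let
$f^\zeta=fe^{i(\alpha u+\beta v+q\cdot y)}$, so that
$f^\zeta_p=e^{i\alpha u+iq\cdot y}f_{p+\beta}$. In any cone
$\beta>\varepsilon|\zeta|$ with $\varepsilon>0$, the bounds \eqref{bounds} and
the rapid decay of $f_{p+\beta}$ show that $\Phi f^\zeta$ decays rapidly in
$\zeta$. Consider next the cone $\alpha>2|\beta|+|q|$. For $p\le\alpha$, Lemma
\ref{lem:parts} gives
$$
\int_0^\alpha\frac{dp}p\,\|\Phi f^\zeta(p)\|^2\le C_n\alpha^{2-2n}
\qquad\text{for all }n .
$$
For $p\ge\alpha$ we have $p+\beta\ge p/2$, and the first bound in
\eqref{bounds} applies. So $\Phi f^\zeta$ decays rapidly in this cone too.

A null covector in the half cone containing $du$ either has $\beta>0$ or is a
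positive multiple of $du$. It thus lies in one of the open cones above. Since
$\Phi$ solves the field equation, its wave front set consists of null
covectors, and we have just excluded one half of the null cone, the same half
as for the Minkowski vacuum. For a two-point function of the form
$\langle\Phi\bar f,\Phi f'\rangle$ with commutator $iE$, this one-sidedness of
${\rm WF}(\Phi)$ is equivalent to the microlocal spectrum condition
\cite[Proposition 6.1]{SVW}.
\end{proof}

\subsection{The stress tensor and the scale $\mu$}

For the metrics \eqref{famII} the coefficient $V$ vanishes on the diagonal, but
its second derivatives do not. The stress tensor therefore contains a logarithm
of $\mu$, and it can be computed in closed form.

\begin{proposition}\label{prop:stress}
There is a length $\ell>0$, depending only on $\mu$ and $c_2$, such that in the
state \eqref{vacuum} we have $\omega(\varphi^2)=0$ and, for every $\xi$,
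\begin{equation}\label{exact}
\omega(T_{ab})=-\frac{b(u)}{1920\pi^2}
\int|k|^4\log\big(|k|^2\ell^2\big)\,e^{ik\cdot y}\,d\nu(k)\;l_al_b .
\end{equation}
For $c_2=0$ one has $\ell^2=\frac12e^{2\gamma_E-46/15}\mu^2$, where $\gamma_E$
is Euler's constant.
\end{proposition}

\begin{proof}
We split the points in the transverse directions, using the notation
\eqref{average} and \eqref{bessel} of the appendix. The series of the Bessel
function $K_1$ gives, as $\sigma_0\to0^+$ and uniformly for bounded $m$,
$$
8\pi^2D_m'(\sigma_0)=-\frac1{\sigma_0^2}+\frac{m^2}{2\sigma_0}
+\frac{m^4}8\Big(\log\frac{m^2\sigma_0}2+2\gamma_E-\frac32\Big)+o(1).
$$
Subtract the expansion of Lemma \ref{lem:param} from that of Lemma
\ref{lem:dyson}. The poles cancel. Around any pair of nearby points with
$\tau=0$ and $y\ne y'$ we obtain $W=\tau^2w+O(\tau^4)$, where $w$ is smooth and
$$
8\pi^2w=\frac1{16}\av{m^4\big(\log\tfrac{m^2\mu^2}2+2\gamma_E-\tfrac32\big)}
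+\Big(\frac1{16}\av{m^4}-\widetilde V\Big)\log\frac{\sigma_0}{\mu^2}+o(1).
$$
At such a pair $W=0$ and $\partial_a\partial_{b'}W=-2w\,l_al_b$.

Now set $u'=u$, $v'=v$ and let $y'\to y$. By Proposition \ref{prop:hadamard},
$W$ is of class $C^2$. Hence $[W]=0$, and $w$ has a finite limit. The
coefficient of $\log(\sigma_0/\mu^2)$ must then vanish at $y'=y$. Being smooth,
it is $O(|y-y'|)$, so that this term does not contribute to the limit. In the
remaining term we use $m^2=s(1-s)|k|^2$ and
$$
\int_0^1s^2(1-s)^2ds=\frac1{30},\qquad
\int_0^1s^2(1-s)^2\log\big(s(1-s)\big)\,ds=-\frac{47}{900}.
$$
We find that $[\nabla_a\nabla_{b'}W]$ is the right-hand side of \eqref{exact},
with $\ell^2=\frac12e^{2\gamma_E-46/15}\mu^2$. It remains to apply Lemma
\ref{lem:null}. The term $c_2B_{ab}$ is a constant multiple of
$b(u)\int|k|^4e^{ik\cdot y}d\nu\;l_al_b$, so it only multiplies $\ell$ by a
positive factor depending on $c_2$.
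\end{proof}

To first order in $F$, a logarithmic response of this kind was derived by
Horowitz \cite{Horowitz}, who also studied the additional modes that it
produces in the linearized equation. That local curvature corrections linearize
on pp-waves is also familiar \cite{HS}. What we need from \eqref{exact} is that
it holds exactly, in a Hadamard state of the curved metric.

\subsection{Solution of the semiclassical equation}

Comparing \eqref{exact} with \eqref{famII} for $b\ne0$, we see that \eqref{SEE}
holds if and only if $\nu$ is carried by the origin and by the circles
$|k|=k_*$ whose radius solves
\begin{equation}\label{root}
k_*^2\,\log\frac1{k_*^2\ell^2}=\frac{120\pi}{NG}.
\end{equation}
The left-hand side tends to zero as $k_*\to0$, and its maximum is
$1/(e\ell^2)$. So a root exists exactly when $NG\ge120\pi e\,\ell^2$.

\begin{theorem}\label{thm:complete}
Let $\xi\in\bR$ and the prescription be arbitrary, suppose that
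$NG\ge120\pi e\,\ell^2$, and let $k_*>0$ solve \eqref{root}. For every nonzero
$b\in C_0^\infty(\bR)$ with $-1\le b\le0$, the metric
$$
g=-2\,du\,dv+dy^2+b(u)\,J_0(k_*|y|)\,du^2
$$
on $\bR^4$, together with the state \eqref{vacuum}, is a geodesically complete
self-consistent solution with $\omega(\varphi^2)=0$. It violates the achronal
ANEC: on the geodesic $\gamma$ of Lemma \ref{lem:geometry},
$$
\int_\bR\omega(T_{ab})\dot\gamma^a\dot\gamma^b\,du
=\frac{k_*^2}{16\pi NG}\int_\bR b(u)\,du<0 .
$$
\end{theorem}

\begin{proof}
The Bessel function $J_0(k_*|y|)$ is the Fourier transform of the uniform
probability measure on the circle $|k|=k_*$, so $F$ has the form
\eqref{profile}. Lemma \ref{lem:geometry} gives the geometric claims, and
Proposition \ref{prop:hadamard} shows that the state is Hadamard. By
Proposition \ref{prop:stress} and \eqref{root},
$$
8\pi NG\,\omega(T_{ab})
=\frac{NG}{240\pi}\,k_*^4\log\frac1{k_*^2\ell^2}\;F\,l_al_b
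=\tfrac12k_*^2F\,l_al_b=G_{ab}.
$$
On $\gamma$ we have $F=b$ and $l_a\dot\gamma^a=1$, which gives the value of the
integral.
\end{proof}

These spacetimes are flat outside a bounded interval of $u$, and $g-\eta$ tends
to zero as $|y|\to\infty$. The amplitude is free. Replacing $b$ by
$\varepsilon b$, with $N$, $G$ and the prescription fixed, we obtain
counterexamples for which $g-\eta$ and each of its derivatives are
$O(\varepsilon)$ uniformly on $\bR^4$. No smallness condition on the curvature,
or on finitely many of its derivatives, can therefore exclude them.

\section{Final comments}

We have given exact solutions of the semiclassical Einstein equation in which
the ANEC fails on a complete achronal null geodesic. They meet both provisos of
\cite{GO}: the curvature is small, and the Wick powers of the field have zero
expectation value. They exist for minimal coupling, for which the classical
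field satisfies the null energy condition pointwise. Since
$R_{ab}\dot\gamma^a\dot\gamma^b$ does not vanish identically, the geodesic also
satisfies the null generic condition. It is the absence of such geodesics that
the applications in \cite{GO} rely on, although we have not constructed
counterexamples to those applications themselves.

The transverse size of the violations is not free. In Theorem \ref{thm:flat}
the width of the spacetime in the direction $y_1$, at $u=0$, is a fixed small
multiple of $\sqrt{NG}$. In Theorem \ref{thm:complete} the size is $1/k_*$.
Taking the smaller root of \eqref{root} and letting $N\to\infty$ with the
prescription fixed, we have $k_*\ell\to0$ and hence $NGk_*^2\to0$. So $1/k_*$
becomes much larger than the Planck length, but it exceeds $\sqrt{NG}$ only by
a logarithmic factor. Neither solution is a perturbation in $\hbar$ of a
classical one, and the reduction of order used in \cite{PS,FW} would discard
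the second. For these reasons there is no conflict with \cite{FW,Wall}. There
is none with \cite{FOP,KO} either, because our metrics are curved along
$\gamma$ and violate the null convergence condition. A valid form of the
conjecture has to contain a further hypothesis, such as a transverse average or
a restriction to perturbative solutions.

The threshold in Theorem \ref{thm:complete} is sharp for the profiles
\eqref{profile} in the state \eqref{vacuum}. Below it Theorem \ref{thm:flat}
still applies, but we do not know whether geodesically complete counterexamples
of small curvature exist there.

\appendix
\section{Technical estimates and expansions}

\subsection{An integration by parts}

\begin{lemma}\label{lem:parts}
For $\psi\in C_0^\infty(\bR\times\bR^2)$, $0<p\le\alpha$ and $n\ge1$,
$$
\Big\|\int e^{i\alpha u}S_p(0,u)\psi(u)\,du\Big\|
\le C_n\,p^{1/2}\alpha^{1/2-n}\sum_{j\le n}\|\partial_u^j\psi\|_{L^1(\bR^3)},
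$$
where $C_n$ depends only on $n$ and $F$. For $n=1$ the same bound holds for the
integral over any half-line.
\end{lemma}

\begin{proof}
Let $Z_0=(\alpha-\Delta/2p)^{-1}$. Since $\|Z_0\,pF/2\|\le1/2$, the resolvent
$$
Z(u)=(h_p(u)+\alpha)^{-1}=(1-Z_0\,pF/2)^{-1}Z_0
$$
exists and $\|Z\|\le2/\alpha$. For $\chi\in C_0^\infty(\bR^2)$, Plancherel's
theorem gives
\begin{equation}\label{resolvent}
\|Z\chi\|^2\le4\|Z_0\chi\|^2
\le\frac{\|\chi\|_{L^1}^2}{\pi^2}\int\frac{d^2q}{(\alpha+|q|^2/2p)^2}
=\frac{2p}{\pi\alpha}\,\|\chi\|_{L^1}^2 .
\end{equation}
On the Sobolev space $H^2(\bR^2)$, which contains the range of $Z$, we have
$$
\partial_u\big(e^{i\alpha u}S_p(0,u)\big)
=ie^{i\alpha u}S_p(0,u)\,(h_p(u)+\alpha).
$$
Hence $n$ integrations by parts replace $\psi$ by $(i\partial_u\circ Z)^n\psi$.
As $\partial_uZ=Z\,(p\,\partial_uF/2)\,Z$, this is a finite sum of terms of the
following form: a product of $n+n'$ factors $Z$ and $n'$ factors
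$p\,\partial_u^iF$, ending on the right with $Z\partial_u^j\psi$, where
$j\le n$. We estimate $Z\partial_u^j\psi$ by \eqref{resolvent}. The other
factors contribute at most $C\alpha^{1-n-n'}p^{n'}\le C\alpha^{1-n}$, and the
bound follows. On a half-line with endpoint $u_1$, one integration by parts
leaves a boundary term of norm $\|Z\psi(u_1)\|$. It is controlled by
\eqref{resolvent} and
$\|\psi(u_1)\|_{L^1}\le\|\partial_u\psi\|_{L^1(\bR^3)}$.
\end{proof}

\subsection{Expansion of the two-point function}

Put $u_s=u'+s\tau$ and $y_s=y'+s(y-y')$. For a function $X$ of a mass $m$ we
write
\begin{equation}\label{average}
\av{X}=\int_0^1ds\int d\nu(k)\;b(u_s)\,e^{ik\cdot y_s}\,
X\big|_{m^2=s(1-s)|k|^2}.
\end{equation}
At spacelike separation, the Minkowski vacuum two-point function of mass $m$ is
$D_m(\sigma_0)$, where
\begin{equation}\label{bessel}
D_m(\sigma)=\frac{mK_1(m\sqrt{2\sigma})}{4\pi^2\sqrt{2\sigma}},\qquad
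D_0(\sigma)=\frac1{8\pi^2\sigma}.
\end{equation}
From now on, and in the proof of Proposition \ref{prop:stress}, $O(\tau^4)$
stands for $\tau^4$ times a smooth function.

\begin{lemma}\label{lem:dyson}
Around every pair of points with $u=u'$ and $y\ne y'$, the distribution
\eqref{vacuum} is smooth and
$$
\omega_2=D_0(\sigma_0)+\frac{\tau^2}2\av{D_m'(\sigma_0)}+O(\tau^4).
$$
\end{lemma}

\begin{proof}
Expand $S_p(u,u')$ in its Dyson series in $F$. The term of order $n$ has norm
at most $(p|\tau|/2)^n/n!$. It is $(ip\tau/2)^n$ times an integral, over
$0<s_1<\dots<s_n<1$ and $d\nu(k_1)\cdots d\nu(k_n)$, of free propagators
alternating with the factors $b(u_{s_j})e^{ik_j\cdot y}$. Each of these factors
shifts the momentum by $k_j$. With $Q(s)=\sum_{s_j<s}k_j$, the product
therefore has the kernel
$$
\prod_jb(u_{s_j})\int\frac{d^2q}{(2\pi)^2}\,
e^{i(q+Q(1))\cdot y-iq\cdot y'}
\exp\Big(-\frac{i\tau}{2p}\int_0^1|q+Q(s)|^2ds\Big).
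$$
Put $\bar Q=\int_0^1Q\,ds=\sum_j(1-s_j)k_j$ and
$m^2=\int_0^1|Q-\bar Q|^2ds\ge0$. After replacing $q$ by $q-\bar Q$, the kernel
becomes
$$
\prod_jb(u_{s_j})e^{ik_j\cdot y_{s_j}}\int\frac{d^2q}{(2\pi)^2}\,
e^{iq\cdot(y-y')-i\tau(|q|^2+m^2)/2p}.
$$
Integrating the last integral against $e^{-ip(v-v')}dp/(4\pi p)$ gives the
vacuum two-point function of mass $m$. The factor $ip$ acts as $-\partial_v$,
and $\partial_v\sigma_0=-\tau$. Where $\sigma_0>0$, the term of order $n$ in
$\omega_2$ is thus
\begin{equation}\label{term}
\Big(\frac{\tau^2}2\Big)^n\int_{s_1<\dots<s_n}\int
\prod_j\big(b(u_{s_j})e^{ik_j\cdot y_{s_j}}\,ds_j\,d\nu(k_j)\big)\;
D_m^{(n)}(\sigma_0).
\end{equation}
For $n=1$ we have $m^2=s_1(1-s_1)|k_1|^2$. It remains to show that these terms
sum to $\omega_2$, and that the sum converges in $C^\infty$.

Choose $\varsigma>0$ and a product neighbourhood $\cU$ of the given pair on
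which $|\tau|<1/2$, $\tau^2<\varsigma/2$ and
${\rm Re}(\sigma_0-\tau z)\ge\varsigma$ for all complex $z$ with $|z|<1$. The
function $tK_1(t)$ is bounded on the sector $|\arg t|\le\pi/4$. So
$|D_m(\sigma)|\le C/|\sigma|$ for ${\rm Re}\,\sigma>0$, uniformly in $m\ge0$,
and Cauchy's estimate gives
$$
|D_m^{(n)}(\sigma_0-\tau z)|\le C\,n!\,(2/\varsigma)^{n+1}.
$$
The simplex has volume $1/n!$, and any fixed number of derivatives costs only a
polynomial in $n$. Hence the series of the terms \eqref{term}, with $\sigma_0$
replaced by $\sigma_0-\tau z$, converges in $C^\infty(\cU)$ and is holomorphic
for $|z|<1$. The same is true of the sum over $n\ge2$ divided by $\tau^4$.

On the other hand, insert a factor $e^{-ipz}$ in the integral \eqref{vacuum}.
This gives a distribution $\omega_2^z$ which is continuous for
${\rm Im}\,z\le0$ and holomorphic for ${\rm Im}\,z<0$. Term by term, the
insertion replaces $\sigma_0$ by $\sigma_0-\tau z$ on $\cU$: this is clear for
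real $z\in(-1,1)$, and it extends to the lower half disc by analyticity. If
${\rm Im}\,z<-1/4$, the sum over $n\ge1$ may be exchanged with the integral in
$p$, because
$\int_0^\infty e^{p\,{\rm Im}\,z}(e^{p/4}-1)\,dp/p<\infty$. So $\omega_2^z$
agrees on $\cU$ with the series for those $z$. By analytic continuation they
agree on the whole lower half disc, and by continuity at $z=0$.
\end{proof}

\subsection{Expansion of the parametrix}

Let $x(s)$, $0\le s\le1$, be the geodesic from $x'$ to $x$. For $P=-\Box$ the
transport equations for the Hadamard coefficients integrate to
\begin{equation}\label{transport}
V_0=-\frac U2\int_0^1\frac{\Box U}U(x(s),x')\,ds,\qquad
V_j=-\frac U{2j}\int_0^1s^j\,\frac{\Box V_{j-1}}U(x(s),x')\,ds .
\end{equation}

\begin{lemma}\label{lem:param}
For the metric $\eta+F\,du^2$ one has $V=\tau^2\widetilde V$, with
$\widetilde V$ smooth near the diagonal. Around every pair of nearby points
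with $u=u'$ and $y\ne y'$,
$$
8\pi^2H=\frac1{\sigma_0}
+\frac{\tau^2}2\av{-\sigma_0^{-2}+\tfrac12m^2\sigma_0^{-1}}
+\tau^2\,\widetilde V\log\frac{\sigma_0}{\mu^2}+O(\tau^4).
$$
\end{lemma}

\begin{proof}
On the geodesic $u(s)=u_s$ and $\ddot y=\frac12\tau^2\nabla_yF$. Hence
$y(s)=y_s+\tau^2Y(s)$, where $Y$ is smooth in all variables and vanishes at
$s=0$ and $s=1$. It follows that
$$
\sigma=-\tau(v-v')+\frac12\int_0^1\big(|\dot y|^2+\tau^2F\big)\,ds
=\sigma_0+\frac{\tau^2}2\av{1}+O(\tau^4),
$$
and that $\sigma-\sigma_0$ does not depend on $v$ or $v'$. Since $\det g=-1$,
the van Vleck--Morette determinant reduces to the transverse one, as in the
proof of Lemma \ref{lem:transplant}. Therefore
$$
U=\det(-\partial_y\partial_{y'}\sigma)^{1/2}
=1+\frac{\tau^2}4\av{m^2}+O(\tau^4).
$$
On functions independent of $v$ the operator $\Box$ reduces to $\Delta$, which
annihilates constants and preserves divisibility by $\tau^2$. As
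$u(s)-u'=s\tau$, induction in \eqref{transport} shows that every $V_j$ is
independent of $v,v'$ and divisible by $\tau^2$. Inserting these expansions in
\eqref{param} concludes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Anderson} P.~R.~Anderson, \emph{Effects of quantum fields on
singularities and particle horizons in the early universe}, Phys. Rev. D
{\bf 28} (1983) 271.

\bibitem{BV} C.~Barcel\'o and M.~Visser, \emph{Scalar fields, energy conditions
and traversable wormholes}, Class. Quantum Grav. {\bf 17} (2000) 3843.

\bibitem{FOP} C.~J.~Fewster, K.~D.~Olum and M.~J.~Pfenning, \emph{Averaged null
energy condition in spacetimes with boundaries}, Phys. Rev. D {\bf 75} (2007)
025007.

\bibitem{FR} C.~J.~Fewster and T.~A.~Roman, \emph{Null energy conditions in
quantum field theory}, Phys. Rev. D {\bf 67} (2003) 044003.

\bibitem{FW} \'E.~\'E.~Flanagan and R.~M.~Wald, \emph{Does back reaction
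enforce the averaged null energy condition in semiclassical gravity?}, Phys.
Rev. D {\bf 54} (1996) 6233.

\bibitem{Gibbons} G.~W.~Gibbons, \emph{Quantized fields propagating in
plane-wave spacetimes}, Commun. Math. Phys. {\bf 45} (1975) 191.

\bibitem{GO} N.~Graham and K.~D.~Olum, \emph{Achronal averaged null energy
condition}, Phys. Rev. D {\bf 76} (2007) 064001, arXiv:0705.3193.

\bibitem{HW} S.~Hollands and R.~M.~Wald, \emph{Conservation of the stress
tensor in perturbative interacting quantum field theory in curved spacetimes},
Rev. Math. Phys. {\bf 17} (2005) 227.

\bibitem{Horowitz} G.~T.~Horowitz, \emph{Semiclassical relativity: The
weak-field limit}, Phys. Rev. D {\bf 21} (1980) 1445.

\bibitem{HS} G.~T.~Horowitz and A.~R.~Steif, \emph{Spacetime singularities in
string theory}, Phys. Rev. Lett. {\bf 64} (1990) 260.

\bibitem{IMM} A.~Ishibashi, K.~Maeda and E.~Mefford, \emph{Achronal averaged
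null energy condition, weak cosmic censorship, and AdS/CFT duality}, Phys. Rev.
D {\bf 100} (2019) 066008.

\bibitem{Klinkhammer} G.~Klinkhammer, \emph{Averaged energy conditions for free
scalar fields in flat spacetime}, Phys. Rev. D {\bf 43} (1991) 2542.

\bibitem{KO} E.-A.~Kontou and K.~D.~Olum, \emph{Proof of the averaged null
energy condition in a classical curved spacetime using a null-projected quantum
inequality}, Phys. Rev. D {\bf 92} (2015) 124009.

\bibitem{KS} E.-A.~Kontou and K.~Sanders, \emph{Energy conditions in general
relativity and quantum field theory}, Class. Quantum Grav. {\bf 37} (2020)
193001.

\bibitem{Moretti} V.~Moretti, \emph{Comments on the stress-energy tensor
operator in curved spacetime}, Commun. Math. Phys. {\bf 232} (2003) 189.

\bibitem{PS} L.~Parker and J.~Z.~Simon, \emph{Einstein equation with quantum
corrections reduced to second order}, Phys. Rev. D {\bf 47} (1993) 1339.

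\bibitem{Pinamonti} N.~Pinamonti, \emph{Conformal generally covariant quantum
field theory: The scalar field and its Wick products}, Commun. Math. Phys.
{\bf 288} (2009) 1117.

\bibitem{Radzikowski} M.~J.~Radzikowski, \emph{Micro-local approach to the
Hadamard condition in quantum field theory on curved space-time}, Commun. Math.
Phys. {\bf 179} (1996) 529.

\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, \emph{Microlocal
analysis of quantum fields on curved space-times: Analytic wave front sets and
Reeh--Schlieder theorems}, J. Math. Phys. {\bf 43} (2002) 5514.

\bibitem{UO} D.~Urban and K.~D.~Olum, \emph{Averaged null energy condition
violation in a conformally flat spacetime}, Phys. Rev. D {\bf 81} (2010)
024039.

\bibitem{Visser} M.~Visser, \emph{Scale anomalies imply violation of the
averaged null energy condition}, Phys. Lett. B {\bf 349} (1995) 443.

\bibitem{WY} R.~M.~Wald and U.~Yurtsever, \emph{General proof of the averaged
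null energy condition for a massless scalar field in two-dimensional curved
spacetime}, Phys. Rev. D {\bf 44} (1991) 403.

\bibitem{Wall} A.~C.~Wall, \emph{Proving the achronal averaged null energy
condition from the generalized second law}, Phys. Rev. D {\bf 81} (2010)
024038.

\bibitem{Weinbaum} R.~J.~Weinbaum, \emph{Obstructions to traversable wormholes
in Einstein--Dirac theory}, arXiv:2607.28738.

\bibitem{ZZ} A.~Zhang and Y.~Zhou, \emph{How much averaged null energy must an
anisotropic bounce violate?}, arXiv:2608.29556.

\end{thebibliography}
\end{document}
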